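\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sG}{\mathsf{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Flag-transitive subgroups and commutative Hecke algebras]{Flag-transitive subgroups and commutative Hecke algebras\\ for reductive groups of higher rank}
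\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact open subgroup of a reductive group over a nonarchimedean local field is called a Gelfand level if its Hecke algebra is commutative. Zhang posed the problem of classifying these subgroups, and solved it for split almost simple groups over $\mathbb Q_p$ with $p\geq5$. We classify them for every simple group of relative rank at least five, split or not, over every nonarchimedean local field, and in relative rank three and four whenever the residue field is not $\FF_2$. Reductive groups with such factors, and many groups of rank two, are also covered.

The classification rests on a local analogue of Seitz's theorem on finite Chevalley groups: a compact subgroup that is transitive on the flag variety contains all the root elements fixing some vertex of the building.
\end{abstract}

\maketitle

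\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a nonarchimedean local field $F$, and let $K\subseteq G$ be a compact open subgroup. When $K$ is hyperspecial, every irreducible smooth representation $\pi$ of $G$ satisfies
\[
\dim_{\mathbb C}\pi^K\leq 1.
\]
For a general $K$, this bound holds for all $\pi$ exactly when the Hecke algebra $\Hc(G,K)=C_c(K\backslash G/K)$ is commutative. Following Zhang \cite{Zha}, we then call $K$ a \emph{Gelfand level}. We are concerned with the problem, posed in \cite{Zha}, of finding all Gelfand levels.

Special maximal compact subgroups are Gelfand levels by Satake \cite{Sat} and Bruhat--Tits \cite{BT}. Abramenko, Parkinson and Van Maldeghem \cite{APV} determined the commutative parabolic Hecke algebras of Coxeter groups. Caprace and Ciobotaru \cite{CC} and Monod \cite{Mon} showed, in much wider settings, that commutativity forces transitivity on a boundary. Zhang \cite{Zha} classified the Gelfand levels containing an Iwahori subgroup, and all the Gelfand levels when
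\[
G\text{ is split and almost simple},\qquad F=\mathbb Q_p,\qquad p\geq5.
\]
He also announced work on quasi-split groups.

In this paper we remove all three restrictions in higher rank. Write each isotropic simple factor of the adjoint group of $G$ as the restriction of scalars of an absolutely simple group over an extension $F'$ of $F$. Let $r$ be its relative rank and $q$ the order of the residue field of $F'$. We say that $G$ satisfies $(*)$ if each such factor satisfies one of the following.
\begin{enumerate}[(a)]
\item $r\geq5$, or the relative root system is of type $A_4$ or $F_4$.
\item $r\geq3$ and $q\geq3$.
\item $r=2$ and $q\geq5$. If the relative root system is neither $A_2$ nor $G_2$, we also require that compact subgroups of $G$ preserve types in the building of this factor.
\end{enumerate}
The last requirement holds, for example, if $G$ is simply connected. There is no condition on the characteristic of $F$ or on ramification.

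Let $P=MU$ be a minimal parabolic subgroup, $N$ the normalizer of the maximal split torus in $M$, and $W=N/M$. For a point $x$ of the corresponding apartment $\Ac$, let $G_x$ be its stabilizer, and let $\Gamma_x$ be the closed subgroup generated by those elements of the relative root groups that fix $x$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume $(*)$. Up to conjugacy, the Gelfand levels of $G$ are exactly the compact open subgroups $K$ such that
\begin{enumerate}[(i)]
\item $\Gamma_x\subseteq K\subseteq G_x$ for some $x\in\Ac$;
\item $K\cap N$ maps onto $W$;
\item $\Hc(M,K\cap M)$ is commutative.
\end{enumerate}
\end{theorem}

In each simple factor, $x$ is a special vertex or a vertex with local root system $D_r$ (Lemma \ref{lem:vertex}). Condition (ii) follows from (i) when $x$ is special. Condition (iii) involves only the group $M$, which is compact modulo its center, and it is empty when $G$ is quasi-split.

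\begin{cor}\label{cor:main}
Assume $(*)$.
\begin{enumerate}[(1)]
\item If $G$ is quasi-split, a compact open subgroup $K$ is a Gelfand level if and only if $G=KP$.
\item If $G=\GL_n(D)$ for a central division algebra $D$, the Gelfand levels are the conjugates of the groups $\{g\in\GL_n(\Oc_D):\Nrd(g)\in C\}$, with $C$ an open subgroup of $\Oc_F^\times$.
\item If $F$ has characteristic zero and $G$ is semisimple without anisotropic factors, there are finitely many conjugacy classes of Gelfand levels.
\end{enumerate}
\end{cor}

Question (2) in the introduction of \cite{Zha} asks whether $K$ is a Gelfand level as soon as $G=KP$ and the double cosets of $K$ commute as sets. Part (1) answers this for the groups it covers, and shows that the second hypothesis is not needed there. Non-split groups also bring a new phenomenon. In the split groups of rank at least three treated in \cite{Zha}, every Gelfand level is normal in a maximal compact subgroup. This fails for $\PGL_n(D)$, $D\neq F$, in every rank (Proposition \ref{prop:nonnormal}).

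Most of our work goes into the following statement, in which $K$ need not be open. It is the analogue over local fields of Seitz's theorem \cite{Sei} on flag-transitive subgroups of finite groups of Lie type.

\begin{theorem}\label{thm:flag}
Assume $(*)$. A compact subgroup $K\subseteq G$ satisfies $G=KP$ if and only if it is conjugate to a subgroup satisfying (i) and (ii).
\end{theorem}

We now describe the proof. As in \cite{Zha}, we first use principal series to see that a Gelfand level is transitive on $G/P$, and then Seitz's theorem to see that its reduction modulo the maximal ideal is large. For hyperspecial subgroups over $\mathbb Q_p$, Zhang concludes with a lifting theorem of Vasiu \cite{Vas}. No such lifting theorem holds in our generality: if $F/\mathbb Q_p$ is totally ramified, then $\SL_n(\mathbb Z_p)$ and $\SL_n(\Oc_F)$ have the same reduction. So we use transitivity a second time. If $K$ does not contain $\Gamma_x$, then $K\Gamma_x$ acts by affine transformations on a finite vector space, and its intersection with $P$ is transitive. The positive root groups act by translations on the lowest weight quotient of this space. Commutator relations force so many of these translations to vanish that transitivity is impossible.

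We do not treat factors of rank one, or the factors of rank two, three and four excluded by $(*)$. In particular we do not recover the results of \cite{Zha} on $\SL_2$, $\PGL_2$ and $\SO_5$. Some hypothesis is necessary: Theorem \ref{thm:flag} fails for $\SL_4$ when $q=2$, and for an adjoint group of rank two for every $q$ (Section \ref{sec:limits}).

Section 2 collects what we need about $\Gamma_x$. Section 3 deduces Theorem \ref{thm:main} from Theorem \ref{thm:flag}, and Section 4 reduces the latter to simple groups. Section 5 constructs the affine action. Section 6 reduces the problem to the vanishing of certain translations, which is proved in Section 7. Section 8 treats $\GL_n(D)$ and other examples. The appendix proves a known commutator lemma in the filtered form that we use.

\medskip
\begin{center}Notation and Terminology\end{center}

The residue field of $F$ is $k$, of characteristic $p$. For a division algebra $D$ over $F$ we write $\Oc_D$, $\pp_D$ and $k_D$ for its ring of integers, maximal ideal and residue field.

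We let $S\subseteq M$ be the maximal split torus and $\Phi$ the relative root system, with positive roots given by $U$ and a $W$-invariant inner product $(\,,\,)$. The root group $U_a$ contains $U_{2a}$, which is trivial if $2a\notin\Phi$. A \emph{subsystem} is the intersection of $\Phi$ with a linear subspace. In types $B_r$, $C_r$, $BC_r$ and $D_r$ we use the usual coordinates. Thus the roots are the $\pm e_i\pm e_j$ together with certain multiples of the $\pm e_i$, and we write $[e_i]$ for the shortest root that is a positive multiple of $e_i$.

The reduced building is $\Bc$. For $x\in\Ac$ we put $N_x=N\cap G_x$, $U_x=U\cap G_x$ and $U_{a,x}=U_a\cap G_x$. The subgroups of $U$ and $U_a$ fixing a neighborhood of $x$ in $\Ac$ are $U_{x+}$ and $U_{a,x+}$, and we use the same notation for the opposite group $U^-$. The symbol $\bullet$ stands for either $x$ or $x+$.

For a profinite group $X$, we let $X^{(\infty)}$ be the intersection of its closed derived series. It is trivial if $X$ is prosolvable, and its formation commutes with continuous surjections. Invariants and coinvariants of an $X$-module $V$ are written $V^X$ and $V_X$.

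\section{The group $\Gamma_x$}

\subsection{Root groups}
We use the following facts from \cite{BT} and \cite{Tit}. Call a nondivisible root $a$ \emph{active} at $x$ if $U_{a,x}\neq U_{a,x+}$, or equivalently if a wall parallel to $\ker a$ passes through $x$.
\begin{enumerate}[(B1)]
\item We have $G=G_xNU=G_xNG_x$, and each $U$-orbit in $\Bc$ meets $\Ac$ exactly once.
\item The group $\Gamma_x$ is compact and normal in $G_x$, and $G_x=\Gamma_xN_x$. The group $U_\bullet$ is the product, in any order, of the $U_{a,\bullet}$ for the positive nondivisible roots $a$. Also $G_x\cap P=(G_x\cap M)U_x$.
\item If $a$ is not a negative multiple of $b$, then $[U_{a,x},U_{b,\bullet}]$ lies in the group generated by the $U_{ia+jb,\bullet}$ with $i,j\geq1$.
\item If $u\in U_{a,x}\smallsetminus U_{a,x+}$, there are $u',u''\in U_{-a,x}$ such that $u'uu''$ lies in $N_x$ and represents the reflection $s_a$.
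\item Compact subgroups of $P$ are prosolvable.
\end{enumerate}
For (B5), recall that the reductive quotient of the parahoric subgroup of $M$ is a torus.

\begin{lemma}\label{lem:comm}
Let $a_1,\dots,a_m$ be the nondivisible roots, in cyclic order, of a positive system in an irreducible subsystem of rank two. If $a_1$ is active at $x$, then
\[
U_{a_2,\bullet}\subseteq[U_{a_1,x},U_{a_m,\bullet}]\;U_{a_3,\bullet}\cdots U_{a_{m-1},\bullet}.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

Two cases will recur. If $a,a',a+a'$ lie in a subsystem of type $A_2$ and $a$ is active, then
\begin{equation}\label{eq:A2}
U_{a+a',\bullet}\subseteq[U_{a,x},U_{a',\bullet}].
\end{equation}
In types $B_r$, $C_r$ and $BC_r$, if $e_i-e_j$ is active, then
\begin{equation}\label{eq:B2}
U_{[e_i],\bullet}\subseteq[U_{e_i-e_j,x},U_{[e_j],\bullet}]\;U_{e_i+e_j,\bullet}.
\end{equation}

\subsection{The fixed point}
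A compact subgroup of $G$ fixes a point of $\Bc$, which we may move into $\Ac$. The condition $G=KP$ is not affected by conjugating $K$.

\begin{lemma}\label{lem:onto}
If $K\subseteq G_x$ and $G=KP$, then $K\Gamma_x\cap N$ maps onto $W$. Conversely, (i) and (ii) imply $G=KP$.
\end{lemma}
\begin{proof}
Write $n\in N$ as $n=gum$ with $g\in K$, $u\in U$ and $m\in M$. Then $u^{-1}x=mn^{-1}x$ lies in $\Ac$, so $u\in U_x$ by (B1). Hence $nm^{-1}\in K\Gamma_x$. The converse follows from $G=\Gamma_xNU$ and $N=(K\cap N)M$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Suppose that $\Phi$ is irreducible of rank $r\geq2$, that $K\subseteq G_x$, and that $G=KP$. If $r=2$ and $\Phi\neq A_2,G_2$, suppose also that $K$ preserves types in $\Bc$. Then
\begin{itemize}
\item[$(\dagger)$] either $x$ is special, or $\Phi$ is of type $B_r$, $C_r$ or $BC_r$ with $r\geq3$ and the active roots are the $\pm e_i\pm e_j$.
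\end{itemize}
\end{lemma}
\begin{proof}
The reflections in the walls of $\Ac$ generate the affine Weyl group $W_{\rm aff}$ of a reduced root system with Weyl group $W$. It is normal in the image of $N$, and the quotient embeds in the coweight lattice modulo the coroot lattice. This quotient is therefore abelian, and it is trivial in types $F_4$ and $G_2$.

The stabilizer $W_x$ of $x$ in $W_{\rm aff}$ is generated by the reflections in the active roots. By Lemma \ref{lem:onto}, the stabilizer of $x$ in the image of $N$ is isomorphic to $W$. So $W_x$ is a normal reflection subgroup of $W$ with abelian quotient. It equals $W$ in types $F_4$ and $G_2$, and also whenever $K$ preserves types. It equals $W$ in the simply laced types because all reflections are conjugate. In the remaining types with $r\geq3$, it contains the reflections in the $e_i\pm e_j$, since $W$ modulo the sign changes is not abelian.
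\end{proof}

Under $(\dagger)$, every root in a subsystem of type $A_2$ is active. Moreover $\Gamma_x\cap N$ is transitive on the roots of each length, by (B4).

\subsection{The reductive quotient}\label{sec:quot}
In this subsection $G$ is adjoint and absolutely simple, $x$ satisfies $(\dagger)$, and either $r\geq3$, or $r=2$ and $q\geq5$. Put $J=G_x$ and $\Gamma=\Gamma_x$. The group $J$ is compact.

Let $\sG$ be the reductive quotient over $k$ of the parahoric subgroup at $x$, and let $J_+$ be the kernel of the reduction map. This is a normal pro-$p$ subgroup of $J$, and
\begin{equation}\label{eq:Iw}
J_+=U^-_{x+}\,M_+\,U_{x+},\qquad M_+=M\cap J_+ .
\end{equation}
The group $J$ acts on $\sG$ by $k$-automorphisms. The reduction of $S$ is a maximal split torus of $\sG$, and the root system $\Phi_x\subseteq\Phi$ of $\sG$ has the directions of the active roots. Put
\[
\Gamma_+=\Gamma\cap J_+,\qquad \overline\Gamma=\Gamma/\Gamma_+ .
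\]
Then $\overline\Gamma$ is the image of $\sG^{\rm sc}(k)$ in $\sG(k)$. It is quasi-simple, and its root groups are the $U_{a,x}/U_{a,x+}$.

Fix a root of unity $\zeta\in F$ of order $q-1$, and let $T_0\subseteq S$ be generated by the $a^\vee(\zeta)$ for $a\in\Phi_x$. These coroots lift to $\sG^{\rm sc}$, so $T_0\subseteq\Gamma J_+$. Since $\Gamma J_+/\Gamma$ is pro-$p$, we get $T_0\subseteq\Gamma$.

For a subsystem $\Psi$, let $\Gamma_\Psi$ be the closed subgroup generated by the $U_{a,x}$ with $a\in\Psi$.

\begin{lemma}\label{lem:perfect}
If $\Psi=\Phi$, or if $\Psi$ is of type $A_2$, or irreducible of rank at least three, then $\Gamma_\Psi$ is topologically perfect.
\end{lemma}
\begin{proof}
In the last two cases, each nondivisible root of $\Psi$ either lies in a subsystem of $\Psi$ of type $A_2$ or is of the form $\pm[e_i]$. So \eqref{eq:A2} and \eqref{eq:B2} apply.

Now let $r=2$ and $q\geq5$, and let $a$ be nondivisible. Take $t=a^\vee(\zeta)$ if $2a\notin\Phi$, and $t=(e_1-e_2)^\vee(\zeta)$ otherwise. Then $t\in T_0$ acts on $U_a/U_{2a}$ and on $U_{2a}$ by nontrivial roots of unity of order prime to $p$. Hence $U_{a,x}=[t,U_{a,x}]$.
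\end{proof}

\subsection{Two theorems on finite groups}

\begin{theorem}[Higman \cite{Hig}, Seitz \cite{Sei}]\label{thm:seitz}
\quad
\begin{enumerate}[(1)]
\item Let $\sG$ be connected reductive over $\FF_q$, with irreducible relative root system of rank $r\geq2$. Let $X$ be a chamber-transitive group of type-preserving automorphisms of its building, induced by $\FF_q$-automorphisms of $\sG$. Then $X$ contains the image of $\sG^{\rm sc}(\FF_q)$, except possibly when $r=2$ and $q\leq3$, or when $\sG^{\rm sc}(\FF_q)=\SL_4(\FF_2)$.
\item For $m\geq3$ and a finite field $k'$, the group $\PSL_m(k')$ has no proper flag-transitive subgroup unless $k'=\FF_2$ and $m\leq4$.
\end{enumerate}
\end{theorem}

See also \cite[Chapter 1]{Iva} for the amended list of exceptions. The exception $73{:}9$ in that list involves the Frobenius of $\FF_8$, so in (1) it arises only for $q=2$.

\begin{theorem}[Smith \cite{Smi}, Cabanes \cite{Cab}]\label{thm:smith}
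Let $\sG$ be connected reductive over $k$, and let $V$ be a finite semisimple $\FF_p[\sG^{\rm sc}(k)]$-module. Let $\mathsf{LN}$ and $\mathsf{LN}^-$ be opposite parabolic $k$-subgroups. Then $V^{\mathsf N^-(k)}\to V_{\mathsf N(k)}$ is an isomorphism of semisimple modules for the group generated by the root groups of $\mathsf L$.
\end{theorem}

We also use that the irreducible $\overline\FF_p[\sG^{\rm sc}(k)]$-modules are the restrictions of the irreducible algebraic representations with $q$-restricted highest weight \cite{Ste}. In such a module, the vectors fixed by a maximal unipotent subgroup form the highest weight line.

\section{Reduction to flag transitivity}

This section deduces Theorem \ref{thm:main} from Theorem \ref{thm:flag}. The two propositions do not require $(*)$. Recall that for each irreducible smooth representation $\sigma$ of $M$, there is an unramified character $\chi$ such that $\Ind_P^G(\sigma\otimes\chi)$ is irreducible \cite[VI.8.5]{Ren}.

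\begin{prop}[{\cite[Proposition 2.1]{Zha}}]\label{prop:GKP}
If $K$ is a Gelfand level, then $G=KP$.
\end{prop}
\begin{proof}
For unramified $\chi$, the space $(\Ind_P^G\chi)^K$ has dimension $|P\backslash G/K|$. Choose $\chi$ so that $\Ind_P^G\chi$ is irreducible.
\end{proof}

\begin{prop}\label{prop:satake}
Let $K$ be a compact open subgroup satisfying (i) and (ii), and put $K_M=K\cap M$. Then $\Hc(G,K)$ is commutative if and only if $\Hc(M,K_M)$ is.
\end{prop}
\begin{proof}
We have $G=PK$ and $K\cap P=K_MU_x$. Hence $\Ind_P^G(\sigma\otimes\chi)^K\simeq\sigma^{K_M}$ for unramified $\chi$. If $\Hc(G,K)$ is commutative, it follows that $\dim\sigma^{K_M}\leq1$ for all irreducible $\sigma$, so $\Hc(M,K_M)$ is commutative.

For the converse we adapt the classical proof that the Satake transform is injective. The algebra $\Hc(G,K)$ acts by right convolution on $C_c(U\backslash G/K)=C_c(M/K_M)$, commuting with $M$. The $M$-endomorphisms of this space commute by assumption, so it suffices to show that the action is faithful. Applying $f\in\Hc(G,K)$ to the characteristic function of $UK$, we are reduced to showing that if $f\neq0$, then
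\[
\int_Uf(um)\,du\neq0\quad\text{for some }m\in M.
\]

By (B1), (B2) and (ii) we have $G=KMK$. Choose $m\in M$ with $f(m)\neq0$ and with $d(x,mx)$ maximal, and put $y=mx$. After conjugating $m$ by $K\cap N$, we may assume that $y$ lies in the closed sector at $x$ whose chamber at infinity is fixed by $U$. Suppose $f(um)\neq0$. Then $d(x,uy)\leq d(x,y)$, and we claim that $uy=y$.

This is clear if $y=x$. Otherwise let $\beta$ be the Busemann function of the ray in $\Ac$ from $x$ through $y$. The element $u$ fixes a parallel ray pointwise, so it preserves $\beta$. Thus $y$ and $uy$ are both nearest points to $x$ in the closed convex set $\{\beta\leq\beta(y)\}$. They coincide because $\Bc$ is a CAT(0) space.

Hence $m^{-1}um\in U_x\subseteq K$, and the integral equals $f(m)\operatorname{vol}(mU_xm^{-1})\neq0$.
\end{proof}

These propositions and Theorem \ref{thm:flag} give Theorem \ref{thm:main}. They also give Corollary \ref{cor:main}(1), because $M$ is then a torus. In the situation of Corollary \ref{cor:main}(3), $\Gamma_x$ is a $p$-adic Lie group whose Lie algebra contains all the root spaces, so it has finite index in $G_x$. By Lemma \ref{lem:vertex}, $x$ is a vertex, and there are finitely many orbits of vertices. This proves (3). Part (2) is proved in Section 8.

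\section{Reduction to simple groups}

\begin{theorem}\label{thm:simple}
Let $G$ be adjoint and absolutely simple. Assume (a), or (b), or that $r=2$ and $q\geq5$. Let $x$ satisfy $(\dagger)$, and let $K\subseteq G_x$ be a compact subgroup with $G=KP$. Then $\Gamma_x\subseteq K$.
\end{theorem}

\begin{prop}
Theorem \ref{thm:simple} implies Theorem \ref{thm:flag}.
\end{prop}
\begin{proof}
Let $K\subseteq G_x$ be compact with $G=KP$. By Lemma \ref{lem:onto}, it is enough to show that $\Gamma_x\subseteq K$.

Let $\rho_i:G\to G_i$ be the maps to the simple factors of the adjoint group, so that $G/P=\prod_iG_i/P_i$. Fix an isotropic factor $G_i$, and let $\Gamma_i\subseteq G$ be the closed subgroup generated by the $U_{a,x}$ for the roots $a$ of that factor. The group
\[
K_i=\{g\in K:\rho_j(g)\in P_j\text{ for all }j\neq i\}
\]
is transitive on $G_i/P_i$. Hence $\rho_i(K_i)\supseteq\rho_i(\Gamma_i)$, by Lemma \ref{lem:vertex} and Theorem \ref{thm:simple}.

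By Lemma \ref{lem:perfect}, $\rho_i(K_i^{(\infty)})$ still contains $\rho_i(\Gamma_i)$. By (B5), $\rho_j(K_i^{(\infty)})=1$ for $j\neq i$. So each element of $\Gamma_i$ is an element of $K$ times a central element, and therefore $[\Gamma_i,\Gamma_i]\subseteq K$. The identities in the proof of Lemma \ref{lem:perfect} take place in unipotent subgroups on which $\rho_i$ is injective, so $\Gamma_i$ is itself topologically perfect. Thus $\Gamma_i\subseteq K$ for all $i$.
\end{proof}

\section{Reduction to an affine action}

In Sections 5, 6 and 7 we keep the hypotheses of Theorem \ref{thm:simple} and the notation of Section \ref{sec:quot}. We assume that $\Gamma\not\subseteq K$ and look for a contradiction.

\subsection{The module $V$}

\begin{lemma}\label{lem:red}
The group $K\cap\Gamma$ maps onto $\overline\Gamma$.
\end{lemma}
\begin{proof}
Put $J^0=\Gamma(J\cap M)$ and $K^0=K\cap J^0$. We have $J=K(J\cap P)$ and $J\cap P\subseteq J^0$, so $J^0=K^0(J\cap P)$. The group $J^0$ acts on the building of $\sG$, preserving types and transitively on chambers, and $J\cap P$ fixes a chamber. Hence $K^0$ is chamber-transitive.

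By Theorem \ref{thm:seitz}(1), the image of $K^0$ contains the simple quotient of $\overline\Gamma$. So does the image of $(K^0)^{(\infty)}$. This last group lies in $\Gamma$, because $J^0/\Gamma$ is prosolvable by (B5). The lemma follows since $\overline\Gamma$ is quasi-simple.
\end{proof}

Put $H=K\Gamma$, and choose a maximal proper open subgroup $K'$ of $H$ containing $K$. Then $H$ acts primitively on the finite set $H/K'$. The normal pro-$p$ subgroup $\Gamma_+$ acts nontrivially, since otherwise $K'\supseteq\Gamma$ by Lemma \ref{lem:red}. A nontrivial normal $p$-subgroup of a finite primitive group is elementary abelian and regular. So we may identify $H/K'$ with an $\FF_p$-vector space $V$, on which $h\in H$ acts by an affine map
\[
v\longmapsto hv+c(h).
\]
This action has the following properties.
\begin{itemize}
\item We have $c(gh)=c(g)+g\,c(h)$.
\item The linear action of $H$ is irreducible and trivial on $\Gamma_+$. By Clifford's theorem, $V$ is a semisimple $\overline\Gamma$-module.
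\item The map $c:\Gamma_+\to V$ is a surjective $H$-equivariant homomorphism.
\item The group $H\cap P=(H\cap M)U_x$ is transitive on $V$, because $H=K(H\cap P)$.
\end{itemize}
Module notation always refers to the linear action. We have $V^\Gamma=0$. Indeed $V^\Gamma$ is $H$-stable, and if it were all of $V$, then $c$ would be a nonzero homomorphism on $\Gamma$, contrary to Lemma \ref{lem:perfect}.

\subsection{The highest weight}
For $a\in\Phi$ put $V(a)=c(U_{a,x+})$. For $u\in U_{a,x}$ and $m\in M_+\cap\Gamma$ we have $[u,m]\in U_{a,x+}$, so
\begin{equation}\label{eq:torus}
(u-1)\,c(m)\in V(a).
\end{equation}
If all the $V(a)$ were zero, then \eqref{eq:Iw} and \eqref{eq:torus} would give $V=V^\Gamma$. So some $V(a)$ is nonzero. By Lemma \ref{lem:onto}, the set of such $a$ is $W$-stable. Let $\theta$ be the dominant root of greatest length with $V(\theta)\neq0$, and put
\[
E=V_{U_x}.
\]
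Let $Y$ be the closed subgroup generated by $\Gamma_+$ and the $U_{b,x}$ with $(b,\theta)\geq0$. It contains $U_x$.

Fix a decomposition $V\otimes\overline\FF_p=\bigoplus_iV_i$ into irreducible $\overline\Gamma$-modules.

\begin{lemma}\label{lem:hw}
\quad
\begin{enumerate}[(1)]
\item The projection of $V(-\theta)$ to each $V_i$ spans the line $V_i^{U_x^-}$.
\item If $(b,\theta)\leq0$, then $U_{b,x}$ fixes $V^{U_x^-}$ pointwise.
\item The linear action of $Y$ descends to the trivial action on $E$.
\item The eigenvalues of $t\in T_0$ on $E$ are Galois conjugates of the image of $\theta(t)^{-1}$ in $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(b,\theta)\leq0$, then the roots $ib-j\theta$ with $i,j\geq1$ are longer than $\theta$. By (B3), $U_{b,x}$ therefore fixes $V(-\theta)$ pointwise. In particular $V(-\theta)\subseteq V^{U_x^-}$. The $\Gamma$-span of $V(-\theta)$ contains $V(a)$ for every root $a$ of the same length as $\theta$. It is thus stable under $H=\Gamma(H\cap N)$, and equals $V$. This proves (1) and (2).

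Apply Theorem \ref{thm:smith} to the parabolic subgroup $\mathsf{LN}$ defined by $\theta$, and put $\Psi=\Phi\cap\theta^\perp$. Each irreducible $\Gamma_\Psi$-summand of $V^{\mathsf N^-(k)}$ meets $V^{U_x^-}$ nontrivially, and so is trivial by (2). Hence $\Gamma_\Psi$ acts trivially on $V_{\mathsf N(k)}$, and $V_{\mathsf N(k)}=E$. This proves (3).

Finally, $E\simeq V^{U_x^-}$ by Theorem \ref{thm:smith}. The space $V(-\theta)$ is a quotient of $U_{-\theta,x+}/U_{-2\theta,x+}$, on which $t$ acts as multiplication by $\theta(t)^{-1}$. So (4) follows from (1).
\end{proof}

\section{Reduction to the vanishing of translations}

By Lemma \ref{lem:hw}(3), the affine action of $Y$ descends to an action on $E$ by translations. In other words, $c$ induces a continuous $T_0$-equivariant homomorphism
\[
\varphi:Y\longrightarrow E.
\]
We call a root $b$ \emph{null} if $(b,\theta)\geq0$ and $\varphi(U_{b,x})=0$. We call it \emph{weakly null} if $\varphi(U_{b,x+})=0$. If $b$ has one of these properties, then so does $2b$ when it is a root.

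\begin{prop}\label{prop:crit}
Let $\Psi$ be the subsystem spanned by a set of active simple roots. Suppose that
\begin{enumerate}[(1)]
\item $\Gamma_\Psi$ does not fix $V^{U_x^-}$ pointwise;
\item every positive root outside $\Psi$ is null;
\item every root in $\Psi$ is weakly null.
\end{enumerate}
Then the image $\overline\Gamma_\Psi$ of $\Gamma_\Psi$ in $\overline\Gamma$ has a proper subgroup of $p$-power index, and some positive root is not null.
\end{prop}
\begin{proof}
Let $U'$ be the group generated by the $U_{b,x}$ for the positive roots $b\notin\Psi$. By Theorem \ref{thm:smith}, $V_{U'}$ is a semisimple $\overline\Gamma_\Psi$-module. Let $A$ be its quotient by the $\Gamma_\Psi$-fixed vectors. Then $A^{\Gamma_\Psi}=0$, and $A\neq0$ by (1). Put $A_0=A_{U_x}$, which is a quotient of $E$. A nonzero submodule of $A$ is a direct summand, so
\begin{equation}\label{eq:detect}
\text{every nonzero $\Gamma_\Psi$-submodule of $A$ has nonzero image in $A_0$.}
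\end{equation}

The group $R=(H\cap M)\Gamma_\Psi U'$ acts affinely on $A$. It is transitive because it contains $H\cap P$. The subgroups $U'$ and $\Gamma_\Psi\cap J_+$ act by translations, and we claim that they act trivially.

The translations by $U'$ form a $\Gamma_\Psi$-submodule of $A$. It is zero by (2) and \eqref{eq:detect}.

Next let $A(b)$ be the image of $V(b)$ in $A$, for $b\in\Psi$. Suppose that some $A(b)$ is nonzero, and take such a $b$ of greatest length. By (B4) we may assume that $b$ is antidominant for $\Psi$. As in Lemma \ref{lem:hw}, $A(b)$ is then fixed by the negative root groups of $\Gamma_\Psi$. So it injects into $A_0$ by Theorem \ref{thm:smith}, which contradicts (3). Thus all the $A(b)$ vanish. By \eqref{eq:torus}, the translations by $M_+\cap\Gamma_\Psi$ now lie in $A^{\Gamma_\Psi}=0$. In view of \eqref{eq:Iw}, the claim follows.

So the normal subgroup $\Gamma_\Psi U'$ of $R$ acts affinely on $A$ through $\overline\Gamma_\Psi$. Since $R$ is transitive, the orbits of $\overline\Gamma_\Psi$ all have the same size, which must be a power of $p$. This size is not $1$, because the linear action is nontrivial. A point stabilizer is then a proper subgroup of $p$-power index.

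The image of $U_x\cap\Gamma_\Psi$ is a Sylow $p$-subgroup of $\overline\Gamma_\Psi$, so it is transitive on each orbit. If all positive roots were null, an orbit would therefore map to a single point of $A_0$. The differences of its points would span a nonzero submodule of $A$ with zero image in $A_0$, contrary to \eqref{eq:detect}.
\end{proof}

We have three ways of finding null roots.

\begin{lemma}\label{lem:null}
\quad
\begin{enumerate}[(1)]
\item Let $b=a+a'$ in a subsystem of type $A_2$. If $(a,\theta)\geq0$, then $b$ is weakly null. If also $(a',\theta)\geq0$, then $b$ is null.
\item In types $B_r$, $C_r$ and $BC_r$, if $(e_i-e_j,\theta)\geq0$ and $e_i+e_j$ is null, then $[e_i]$ is null.
\item Suppose that $U_{b,\bullet}\subseteq Y$ and $\varphi(U_{2b,\bullet})=0$. Suppose that, for some $t\in T_0$, the images of $b(t)$ and $\theta(t)^{-1}$ in $k$ are not conjugate over $\FF_p$. Then $\varphi(U_{b,\bullet})=0$.
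\end{enumerate}
\end{lemma}
\begin{proof}
Since $\varphi$ kills commutators, (1) and (2) follow from \eqref{eq:A2} and \eqref{eq:B2}. In (3), the eigenvalues of $t$ on $\varphi(U_{b,\bullet})$ are conjugates of the image of $b(t)$. Compare with Lemma \ref{lem:hw}(4).
\end{proof}

\section{End of proof}

For each root system we now find a subsystem $\Psi$ that satisfies the hypotheses of Proposition \ref{prop:crit} and violates one of its conclusions.

Hypothesis (1) is checked as follows. The nonzero space $V^{U_x^-}$ is not fixed by $\overline\Gamma$. By Lemma \ref{lem:hw}(2), it is fixed by the negative root groups and by those orthogonal to $\theta$. Hence
\begin{equation}\label{eq:moved}
\text{$U_{\alpha,x}$ moves a vector of $V^{U_x^-}$ for some simple root $\alpha$ of $\Phi_x$ with $(\alpha,\theta)>0$.}
\end{equation}

\subsection{Types $A_r$ with $r\geq4$, $E_6$, $E_7$, $E_8$ and $F_4$}
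Here $x$ is special. Among the roots of a given length other than $\pm\theta$, the function $(\,\cdot\,,\theta)$ takes only three values $0,\pm\kappa$. For the roots of the same length as $\theta$ we have $2\kappa=(\theta,\theta)$.

Every root $b$ can be written in at least two ways as $a+a'$ within a subsystem of type $A_2$, so we may take $a,a'\neq\theta$. If $(b,\theta)>0$, then both $(a,\theta)$ and $(a',\theta)$ are nonnegative, and $b$ is null by Lemma \ref{lem:null}(1). The roots orthogonal to $\theta$ form a subsystem of type $A_{r-2}$, $A_5$, $D_6$, $E_7$, $B_3$ or $C_3$. They are null by Lemma \ref{lem:perfect}. Thus all positive roots are null.

Let $\Psi$ be the subsystem of type $A_2$ spanned by a root $\alpha$ as in \eqref{eq:moved} and an adjacent simple root. The latter is orthogonal to $\theta$. Each root of $\Psi$ is a sum of two roots of $\Psi$, and at least one of them pairs nonnegatively with $\theta$. So the roots of $\Psi$ are weakly null. This contradicts Proposition \ref{prop:crit}.

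\subsection{Types $B_r$, $C_r$, $BC_r$ and $D_r$ with $r\geq3$}
This includes $A_3=D_3$. Either $r\geq5$ or $q\geq3$, and $\theta$ is one of $e_1$, $2e_1$ and $e_1+e_2$. Take
\[
\Psi=\{e_i-e_j:i\neq j\}.
\]
Then $\overline\Gamma_\Psi$ is a quotient of $\SL_r(k')$ for an extension $k'$ of $k$. A subgroup of $p$-power index contains the center and is flag-transitive, so it is the whole group by Theorem \ref{thm:seitz}(2). It therefore suffices to check the three hypotheses of Proposition \ref{prop:crit}.

Hypothesis (1) follows from \eqref{eq:moved}, unless $r=3$ and $\theta=e_1+e_2$. In that case $q\geq3$, and $(e_2-e_3)^\vee(\zeta)$, whose image lies in $\overline\Gamma_\Psi$, acts nontrivially on $V^{U_x^-}\simeq E$ by Lemma \ref{lem:hw}(4).

For (3), write $e_i-e_j=(e_i-e_l)+(e_l-e_j)$. The coordinates of $\theta$ take only two values, so one of the summands pairs nonnegatively with $\theta$, and Lemma \ref{lem:null}(1) applies.

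For (2) we need the following lemma, which is proved in the next subsection.

\begin{lemma}\label{lem:low}
Suppose that $r\in\{3,4\}$ and $q\geq3$.
\begin{enumerate}[(1)]
\item If $\theta=e_1+e_2$, then every root in the span of $e_3,\dots,e_r$ is null.
\item If $r=3$ and $\theta\in\{e_1,2e_1\}$, then $e_2+e_3$ is null.
\end{enumerate}
\end{lemma}

By Lemma \ref{lem:null}(1), the root $e_i+e_j=(e_i-e_l)+(e_l+e_j)$, with $i<j$, is null whenever some $l\neq i,j$ satisfies $(e_i-e_l,\theta)\geq0$. Such an $l$ exists except in two cases. The first is $r=3$, $\theta\in\{e_1,2e_1\}$, $(i,j)=(2,3)$. The second is $r=4$, $\theta=e_1+e_2$, $(i,j)=(3,4)$. Both are covered by Lemma \ref{lem:low}.

By Lemma \ref{lem:null}(2), the root $[e_i]$ is then null whenever some $j\neq i$ satisfies $(e_i-e_j,\theta)\geq0$. The only exception is $r=3$, $\theta=e_1+e_2$, $i=3$, and this is again covered by Lemma \ref{lem:low}. So (2) holds.

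\subsection{Proof of Lemma \ref{lem:low}}
For $q\geq4$ we have $\zeta^2\neq1$, and Lemma \ref{lem:null}(3) applies. Take $t=\theta^\vee(\zeta)$ in (1), and $t=(e_2+e_3)^\vee(\zeta)$ in (2).

Now let $q=3$. By the classification in \cite{Tit}, $G$ is a classical group, and the root groups of $\Psi$ generate a central quotient of $\SL_r(D)$ for some division algebra $D$. So for each $a=\pm e_i\pm e_j$ there is a homomorphism $\SL_2(\Oc_D)\to\Gamma$ that carries the elementary matrices $x_\pm(\Oc_D)$ onto $U_{\pm a,x}$, and $x_\pm(\pp_D)$ onto $U_{\pm a,x+}$. Here $\SL_2(\Oc_D)$ denotes the closed group generated by the elementary matrices. Let $L_a$ be its image.

\medskip
(1) Let $L=L_\theta$, and let $L_+\subseteq\Gamma_+$ be the closed normal subgroup of $L$ generated by $U_{-\theta,x+}$. For $s=1+\varepsilon\in1+\pp_D$, the identity
\[
x_+(\varepsilon)\,x_-(1)\,x_+(-\varepsilon s^{-1})\,x_-(-s)=\diag(s,s^{-1})
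\]
shows that $\diag(s,s^{-1})$ maps into $L_+$. The commutator of $\diag(s^{-1},s)$ with $x_-(1)$ is $x_-(s^2-1)$, and $s^2-1$ runs over $\pp_D$ because $p$ is odd. Hence $U_{-\theta,x+}\subseteq[L,L_+]$. It follows that $c(L_+)$, which is the $L$-module generated by $V(-\theta)$, has no nonzero trivial quotient. By Lemma \ref{lem:hw}(1), the same holds for the $L$-module generated by each line $V_i^{U_x^-}$.

The dual $V_i^*$ is the twist of $V_i$ by the Chevalley involution of $\sG^{\rm sc}$ attached to a $k$-pinning. This involution is defined over $k$ and exchanges opposite root groups. So if $\lambda$ spans $(V_i^*)^{U_x}$, then the $L$-module $\Lambda$ generated by $\lambda$ has no nonzero trivial quotient.

Let $b$ be a root in the span of $e_3,\dots,e_r$, and let $u\in U_{b,x}$. Then $u$ commutes with $L$, and it fixes $\lambda$ by Lemma \ref{lem:hw}(3). So it fixes $\Lambda$ pointwise. For $g\in L$ and $\mu\in\Lambda$, the relation $c(gu)=c(ug)$ gives
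\[
\mu\big((g-1)c(u)\big)=\mu\big((u-1)c(g)\big)=0.
\]
Evaluation at $c(u)$ is thus an $L$-invariant linear form on $\Lambda$, and so is zero. In particular $\lambda(c(u))=0$. As $i$ varies, the forms $\lambda$ span the dual of $E\otimes\overline\FF_3$. Hence $\varphi(u)=0$.

\medskip
(2) Put $b=e_2+e_3$ and $t=(e_1-e_2)^\vee(-1)$. If $\theta=2e_1$, then $\theta(t)=1$ and $b(t)=-1$, so Lemma \ref{lem:null}(3) applies.

Suppose next that $|k_D|\geq9$, and let $\xi\in\Oc_D^\times$ be a root of unity of order $|k_D|-1$. The map $v\mapsto\xi v\xi$ acts on each $\pp_D^n/\pp_D^{n+1}$ by a scalar $\xi^{1+3^j}$ with $3^j<|k_D|$, and this scalar is not $1$. Commutators with $\diag(\xi,\xi^{-1})$ then give $U_{b,x}\subseteq[L_b,L_b]$. Since $L_b\subseteq Y$, the root $b$ is null.

There remains the case $\theta=e_1$ and $k_D=\FF_3$. Exactly one absolute simple root of $\sG$ then lies over $e_1-e_2$. By Lemma \ref{lem:hw}(2), the $3$-restricted highest weight of $V_i$ is a multiple of the corresponding fundamental weight. The multiple is $1$, because $t$ acts on $E$ by $-1$. So the weights of the split torus on $V_i$ lie in $\{0,\pm e_1,\pm e_2,\pm e_3\}$.

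Let $u\in U_{b,x}\smallsetminus U_{b,x+}$, and let $w$ be the component of $c(u)$ of weight $-e_1$ in $V_i$. Such elements $u$ generate $U_{b,x}$, so it suffices to show that $w=0$.

Let $n\in L_{e_1-e_2}$ be the standard Weyl element. Then $n^2=t$, and $n$ fixes the vectors of weight $e_3$. Put $u'=nun^{-1}\in U_{e_1+e_3,x}$. From
\[
c(u')=n\,c(u)+(1-u')\,c(n)
\]
we see that the component of $c(u')$ of weight $-e_2$ in $V_i$ is $nw$. The elements $u$ and $u'$ commute, so $(u'-1)c(u)=(u-1)c(u')$. Comparing the components of weight $e_3$ gives
\[
(u'-1)w=(u-1)nw.
\]
Now apply $n$. It fixes the left side, and sends the right side to $(u'-1)n^2w=-(u'-1)w$. Hence $(u'-1)w=0$. But $u'$ has nontrivial reduction and $\langle-e_1,(e_1+e_3)^\vee\rangle=-1$, so $u'-1$ is injective on the vectors of weight $-e_1$. Thus $w=0$. \qed

\subsection{Rank two}
Here $x$ is special and $\zeta$ has order at least four. Let $\Psi$ be the subsystem of rank one spanned by a root $\alpha$ as in \eqref{eq:moved}. We show that all positive roots are null and that the roots of $\Psi$ are weakly null.

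In type $A_2$, let $t=\alpha_1^\vee(\zeta)\alpha_2^\vee(\zeta)^{-1}$, where $\alpha_1,\alpha_2$ are the simple roots. In the other types, let $t=\gamma^\vee(\zeta)$, where $\gamma$ is a longest root of $\Phi_x$ among those orthogonal to $\theta$. Then $\theta(t)=1$. For each root $b$ not proportional to $\theta$, we have $b(t)=\zeta^j$ with $1\leq|j|\leq3$. The one exception is
\[
\Phi=BC_2,\qquad\theta\in\{e_1,2e_1\},\qquad 2e_2\notin\Phi_x,\qquad b=\pm2e_2.
\]

In the exceptional situation we have $\Psi=\{\pm(e_1-e_2)\}$ and $U_{2e_2,x}=U_{2e_2,x+}$. Lemma \ref{lem:comm} gives
\[
U_{2e_2,x}\subseteq U_{e_2,x+}\subseteq[U_{e_1+e_2,x},U_{-e_1,x+}]\;U_{e_2-e_1,x+}.
\]
The root $e_2-e_1$ is weakly null by Lemma \ref{lem:null}(3), so $2e_2$ is null.

In all cases, Lemma \ref{lem:null}(3) now shows that the roots of $\Psi$ are weakly null, and that the positive roots not proportional to $\theta$ are null.

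It remains to treat the nondivisible positive root $b$ proportional to $\theta$. If $\Phi\neq G_2$, apply Lemma \ref{lem:comm} with $a_2=b$. All the $a_i$ pair nonnegatively with $\theta$. When $m=4$, the root $a_3$ is positive and not proportional to $\theta$, hence null. So $b$ is null.

If $\Phi=G_2$, choose $t\in T_0$ with $\theta(t)=\zeta$. The images of $\zeta$ and $\zeta^{-1}$ in $k$ are not conjugate, because $1+p^j<q-1$ for $p^j<q$. So $b$ is null by Lemma \ref{lem:null}(3).

This contradicts Proposition \ref{prop:crit}. The proof of Theorem \ref{thm:simple}, and hence of Theorems \ref{thm:main} and \ref{thm:flag}, is finished.

\section{The case of $\GL_n(D)$}

Let $D$ be a central division algebra of degree $d$ over $F$, and let $\Pi$ be a uniformizer of $D$ with $\Pi^d\in F$. Conjugation by $\Pi$ generates $\operatorname{Gal}(k_D/k)$.

\subsection{Proof of Corollary \ref{cor:main}(2)}
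Up to conjugacy, conditions (i) and (ii) say that $K$ lies between $\GL_n(\Oc_D)$ and the closed subgroup $\Gamma_x$ generated by the elementary matrices. The groups in the corollary satisfy this. They also satisfy (iii), because they contain the commutator subgroup of $M=(D^\times)^n$.

Conversely, let $K$ be an open subgroup of this kind satisfying (iii). By Whitehead's lemma, $\GL_n(\Oc_D)/\Gamma_x$ is abelian and generated by diagonal matrices, and each of its characters has the form $\chi(a_1\cdots a_n)$ on them, for a character $\chi$ of $\Oc_D^\times$. We must show that $\chi$ factors through $\Nrd$ whenever the character is trivial on $K$. We may treat its $p$-part and its prime-to-$p$ part separately.

The abelianization of the norm one group of $D$ has order prime to $p$ \cite{Rie}, which settles the $p$-part. So let $\chi$ be a character of $k_D^\times$. Its conjugate $\chi'$ under $\Pi$ is a power of $\chi$, so the character attached to $\chi'$ is also trivial on $K$. An irreducible representation $\sigma$ of $M$ containing $\chi^{\otimes n}$ also contains $\chi'^{\otimes n}$. Since $\dim\sigma^{K\cap M}\leq1$, we get $\chi'=\chi$. Hence $\chi$ factors through the norm to $k^\times$, and so through $\Nrd$. \qed

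\subsection{Levels that are not normal}
Let $\delta:\GL_n(\Oc_D)\to k_D^\times$ be the determinant of the reduction.

\begin{prop}\label{prop:nonnormal}
Let $n,d\geq2$, and let $K$ be the image of $\ker\delta\cdot\Pi^{\mathbb Z}$ in $G=\PGL_n(D)$. Then $K$ is a Gelfand level that is not normal in the maximal compact subgroup containing it.
\end{prop}
\begin{proof}
Conditions (i) and (ii) hold at the standard vertex $x$, which is the only point fixed by $K$. By Proposition \ref{prop:satake}, $K$ is a Gelfand level once we check (iii).

Let $\sigma=\sigma_1\otimes\dots\otimes\sigma_n$ be an irreducible representation of $M$ with a nonzero vector fixed by $K\cap M$. Each $\sigma_i$ is trivial on $1+\pp_D$. Its restriction to $k_D^\times$ is therefore the multiplicity-free sum of one Galois orbit of characters. The vectors fixed by the diagonal matrices in $\ker\delta$ are spanned by lines of weight $(\chi,\dots,\chi)$, and $\Pi$ permutes these lines transitively. So $\dim\sigma^{K\cap M}\leq1$.

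An element of $\GL_n(\Oc_D)$ with image in $K$ has $\delta\in k^\times$. On the commutators of $\Pi$ with $\GL_n(\Oc_D)$, the map $\delta$ takes $(q^d-1)/(q-1)>q-1$ values. Hence $K$ is not normal in $G_x$.
\end{proof}

\subsection{On the hypothesis $(*)$}\label{sec:limits}
Let $q=2$ and $G=\SL_4(F)$. The alternating group of degree seven is a flag-transitive subgroup of $\SL_4(\FF_2)$ \cite{Hig}. Its preimage $K$ in $\SL_4(\Oc_F)$ satisfies $G=KP$, but does not satisfy (i).

The requirement on types in (c) cannot be dropped either. Let $F$ have characteristic zero, let $X$ be an anisotropic Hermitian plane, and let $G$ be the projective unitary group of $X\oplus(-X)$. The totally isotropic planes are the graphs of the isometries of $X$. The similitudes of $X$ are transitive on its lines, since $X$ can be identified with a quaternion division algebra. Consider the pairs of similitudes of $X$ with equal multipliers. Modulo the center they form a compact subgroup $K$ with $G=KP$, and $K$ has no nontrivial unipotent element.

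\appendix
\section{The commutator lemma}\label{app}

Without the filtrations, Lemma \ref{lem:comm} is a standard property of the root groups of a Moufang polygon; see \cite[Chapter 6]{TW}. The usual argument gives the filtered version, as follows.

Write $a=a_1$. Choose $u\in U_{a,x}\smallsetminus U_{a,x+}$, and let $n=u'uu''$ be as in (B4). Since $s_a(a_m)=a_2$ and $n$ fixes $x$, every element of $U_{a_2,\bullet}$ has the form $w=nvn^{-1}$ with $v\in U_{a_m,\bullet}$.

The roots $a$ and $a_m$ form a base of the subsystem, so $U_{-a}$ commutes with $U_{a_m}$. Hence $uvu^{-1}=u'^{-1}wu'$. The nondivisible roots strictly between $a_2$ and $-a$ are $a_3,\dots,a_m$. Therefore
\[
uvu^{-1}v^{-1}\in w\,U_{a_3}\cdots U_{a_m}.
\]
On the other hand, (B3) gives
\[
uvu^{-1}v^{-1}\in U_{a_2,\bullet}U_{a_3,\bullet}\cdots U_{a_{m-1},\bullet}.
\]
Factorization in $U_{a_2}\cdots U_{a_m}$ is unique, so $uvu^{-1}v^{-1}$ lies in $w\,U_{a_3,\bullet}\cdots U_{a_{m-1},\bullet}$. The product $U_{a_3,\bullet}\cdots U_{a_{m-1},\bullet}$ is a group, and the lemma follows.

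\begin{thebibliography}{APV}

\bibitem[APV]{APV} P. Abramenko, J. Parkinson and H. Van Maldeghem, \emph{A classification of commutative parabolic Hecke algebras}, J. Algebra \textbf{385} (2013), 115--133.

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I, II}, Publ. Math. IH\'ES \textbf{41} (1972) and \textbf{60} (1984).

\bibitem[Cab]{Cab} M. Cabanes, \emph{Irreducible modules and Levi supplements}, J. Algebra \textbf{90} (1984), 84--97.

\bibitem[CC]{CC} P.-E. Caprace and C. Ciobotaru, \emph{Gelfand pairs and strong transitivity for Euclidean buildings}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1056--1078.

\bibitem[Hig]{Hig} D. G. Higman, \emph{Flag-transitive collineation groups of finite projective spaces}, Illinois J. Math. \textbf{6} (1962), 434--446.

\bibitem[Iva]{Iva} A. A. Ivanov, \emph{Geometry of Sporadic Groups I}, Cambridge University Press, 1999.

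\bibitem[Mon]{Mon} N. Monod, \emph{Gelfand pairs admit an Iwasawa decomposition}, Math. Ann. \textbf{378} (2020), 605--611.

\bibitem[Ren]{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem[Rie]{Rie} C. Riehm, \emph{The norm 1 group of a $\mathfrak p$-adic division algebra}, Amer. J. Math. \textbf{92} (1970), 499--523.

\bibitem[Sat]{Sat} I. Satake, \emph{Theory of spherical functions on reductive algebraic groups over $\mathfrak p$-adic fields}, Publ. Math. IH\'ES \textbf{18} (1963), 5--69.

\bibitem[Sei]{Sei} G. M. Seitz, \emph{Flag-transitive subgroups of Chevalley groups}, Ann. of Math. (2) \textbf{97} (1973), 27--56.

\bibitem[Smi]{Smi} S. D. Smith, \emph{Irreducible modules and parabolic subgroups}, J. Algebra \textbf{75} (1982), 286--289.

\bibitem[Ste]{Ste} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

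\bibitem[Tit]{Tit} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[TW]{TW} J. Tits and R. M. Weiss, \emph{Moufang Polygons}, Springer, 2002.

\bibitem[Vas]{Vas} A. Vasiu, \emph{Surjectivity criteria for $p$-adic representations I}, Manuscripta Math. \textbf{112} (2003), 325--355.

\bibitem[Zha]{Zha} Z. Zhang, \emph{Gelfand Hecke algebras: rigidity, classification and generalized Satake isomorphism}, preprint, arXiv:2612.25018 (2026).

\end{thebibliography}

\end{document}
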